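\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}\,}
\begin{document}

\title{A sum rule for longitudinal $W$ fusion into top pairs:\\
QCD corrections through $\mathcal O(\alpha_s^3)$ and application to lepton colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cross section for $e^+e^-\to\nu\bar\nu t\bar t$ through $W_LW_L$ fusion grows like $\ln s$, with a coefficient proportional to the moment $I_t=\int d\hat s\,\sigma(W_L^+W_L^-\to t\bar tX)/\hat s$. We show that for $M_W,M_H\ll m_t$ the non-singlet part of this moment is fixed, to all orders in $\alpha_s$, by quark two-point functions at zero momentum. With the $\overline{\rm MS}$ mass and $a=\alpha_s/\pi$, published four-loop data then give
$I_t=(G_F^2m_t^2/\pi)\,(1+a/6+0.595\,a^2-0.929\,a^3)$.
This is two orders beyond the existing calculations. From order $a^2$ the moment includes the subtraction of a colour-suppressed like-sign term. To the same order we obtain the moment of $W_L^+W_L^-\to b\bar bX$, which equals $2\pi\Delta\rho/v^2$, and the linear response to an anomalous top Yukawa coupling. We also sum the Yukawa corrections due to closed top loops.
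\end{abstract}

\section{Introduction}

Longitudinal weak bosons and the top quark are the particles most directly tied to electroweak symmetry breaking. The reaction $W^+W^-\to t\bar t$ involves both, and it is one of the standard measurements proposed for multi-TeV electron and muon colliders. A deviation in its rate can be interpreted only if the radiative corrections are known.

The Born cross sections are given in \cite{born}. Godfrey and Zhu \cite{GZ} computed the $\mathcal O(\alpha_s)$ correction for longitudinal bosons. Bouayed and Boudjema \cite{BB} added the full one-loop electroweak correction and folded the result with the $W_LW_L$ luminosity of the effective vector boson approximation (EVBA) \cite{EVBA}. They found QCD corrections of $-11\%$ at $\sqrt{s_{WW}}=1$~TeV and of about $-5\%$ at a 3~TeV collider. Recent work has examined the EVBA and electroweak parton densities for this process \cite{EVA,EWPDF}, and has improved next-to-leading order electroweak predictions for lepton colliders \cite{FMPZ}. We know of no QCD result beyond $\mathcal O(\alpha_s)$. A direct calculation of the next order would need two-loop amplitudes with massive quarks and the matching real radiation.

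Here we obtain the next two orders for the leading high-energy term of the collider cross section, without computing either. That term is governed by a single moment of the subprocess cross section, the same moment that appears in sum rules of Adler--Weisberger and Olsson type \cite{AW,Olsson}. Such sum rules have been applied to $W_LW_L$ scattering in \cite{FRU,BMT}, where they relate the $HWW$ coupling to cross sections summed over all final states. In that form they cannot isolate the top pair, because $W_L^+W_L^-\to b\bar b$ contributes at the same order in the top Yukawa coupling.

The new step is to separate the two final states. We show that each has its own dispersion relation, and that each low-energy constant is a combination of two-point functions. We borrow three known ideas: the gaugeless treatment of $\Delta\rho$ \cite{gaugeless}, flavour ordering of Goldstone amplitudes \cite{KNT}, and the description of two-derivative interactions by a metric on field space \cite{AJM}. The multi-loop two-point functions are all taken from the literature.

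Our result is less differential than that of \cite{BB}. It concerns one moment, without cuts, at leading power in $M_W^2/m_t^2$ and $M_H^2/m_t^2$. It does not cover $ZZ$ fusion or bosonic electroweak loops.

Section 2 reviews the tree level and introduces the moment. Section 3 derives the sum rules, and Section 4 evaluates them. Section 5 turns to the collider cross section. Section 6 treats an anomalous Yukawa coupling and the closed-loop electroweak corrections. Section 7 concludes. The two-point data are collected in an appendix.

\section{Tree-level overview and the logarithmic moment}

\subsection{Notation and Born contribution}

We take the electroweak gauge couplings to zero at fixed $v=(\sqrt2G_F)^{-1/2}$ and fixed top mass $m$. The top is treated as stable and the $b$ quark as massless. The $W_L^\pm$ are then replaced by massless Goldstone bosons $\phi^\pm$ \cite{ET}, with
\begin{equation}
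\mathcal L\supset-m\,\bar tt-(\bar b_L\,\pi\,t_R+{\rm h.c.}),\qquad
\pi=-y\phi^-,\qquad y^2=\frac{2m^2}{v^2}.
\label{L}
\end{equation}
Except in Sections 2.2 and 5, $s$ is the squared energy of the boson pair. We write $\beta^2=1-4m^2/s$ and $\ell=\ln\frac{1+\beta}{1-\beta}$.

The process $\phi^+\phi^-\to t\bar t$ proceeds by $b$ exchange and by an $s$-channel Higgs boson. With $\eta=M_H^2/(s-M_H^2)$,
\begin{equation}
\sum|\mathcal M|^2=N_cy^4\left[-\frac st-1-\frac{m^4}{t^2}
-2\eta\Big(1+\frac{m^2}{t}\Big)+\eta^2\frac{s\beta^2}{2m^2}\right].
\end{equation}
Integrating between $-t=s(1\mp\beta)^2/4$ gives
\begin{equation}
\sigma_t^{(0)}=\frac{N_cy^4}{8\pi s}\left[\ell-\beta
+\eta\Big(\frac{2m^2}{s}\ell-\beta\Big)+\eta^2\frac{s\beta^3}{4m^2}\right].
\label{born}
\end{equation}
We use $ds/s^2=\beta\,d\beta/(2m^2)$ and
$\int_0^1\beta(1-\beta^2)^n\ell\,d\beta=1,\frac13,\frac8{45}$ for $n=0,1,2$. Then
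\begin{equation}
\int\frac{ds}{s}\,\sigma_t^{(0)}=I_0\left[1-\frac{M_H^2}{60m^2}+\dots\right],\qquad
I_0=\frac23\,\frac{N_cy^4}{16\pi m^2}=\frac{G_F^2m^2}{\pi}.
\label{I0}
\end{equation}
The Higgs mass changes the moment by about $1\%$. We set $M_H=0$ from now on.

The process $\phi^+\phi^-\to b\bar b$ proceeds by top exchange, with
$\sum|\mathcal M|^2=N_cy^4\,tu/(t-m^2)^2$. Integrating over $s$ at fixed $\tau=-t$,
\begin{equation}
\int\frac{ds}{s}\,\sigma_b^{(0)}
=\frac{N_cy^4}{16\pi}\int_0^\infty\frac{\tau\,d\tau}{(\tau+m^2)^2}\int_\tau^\infty ds\,\frac{s-\tau}{s^3}
=\frac12\,\frac{N_cy^4}{16\pi m^2}.
\label{Ib0}
\end{equation}

\subsection{The effective luminosity at high energy}

In the EVBA, with the longitudinal luminosity used in \cite{BB}, the cross section at squared collider energy $s$ is
\begin{equation}
\sigma_{ee}(s)=C\int_{4m^2}^{s}\frac{d\hat s}{\hat s}
\Big[(1+x)\ln\frac1x-2(1-x)\Big]\sigma_t(\hat s),\qquad
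x=\frac{\hat s}{s},\qquad C=\frac{G_F^2M_W^4}{8\pi^4}.
\label{evba}
\end{equation}
The bracket vanishes at $x=1$, so
\begin{equation}
\frac{d\sigma_{ee}}{d\ln s}=C\int_{4m^2}^{s}\frac{d\hat s}{\hat s}\,(1-x+x\ln x)\,\sigma_t(\hat s).
\label{slope}
\end{equation}
If $\sigma_t$ falls like $1/\hat s$ up to logarithms, the right-hand side tends to $C\int d\hat s\,\sigma_t/\hat s$. The corrections are of order $m^2/s$ times logarithms. This is why the moment (\ref{I0}) matters.

\section{QCD corrections to all orders: set up and derivation}

\subsection{General structure}

Consider the four-Goldstone amplitude at order $y^4$. We keep the graphs in which all four vertices lie on one closed quark line. They are dressed with any number of gluons and of loops of $n_l$ massless quarks, but contain no further top loop. We call these graphs \emph{non-singlet}.

Take all momenta incoming. Attach $k_1,k_3$ to the $\pi^\dagger$ vertices and $k_2,k_4$ to the $\pi$ vertices, and set
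\[
s=(k_1+k_2)^2,\qquad t=(k_1+k_4)^2,\qquad u=(k_1+k_3)^2 .
\]
The flavour alternates between $t$ and $b$ along the line, so there are two kinds of graph. Let $A(s,t)$ be the sum of those in which $b$ segments join the vertices 1--2 and 3--4, while top segments join 2--3 and 4--1. The other kind follows by exchanging 2 and 4. The full amplitude is $A(s,t)+A(t,s)$.

To see that $A$ is meaningful by itself, introduce $k$ degenerate copies of $t$ and $l$ copies of $b$. Then $\pi$ becomes an $l\times k$ matrix, and $A$ is the coefficient of the flavour trace $\Tr(\pi_1^\dagger\pi_2\pi_3^\dagger\pi_4)$. It is therefore gauge invariant, and it does not depend on $k$ or $l$.

Every $s$-channel cut of $A(s,t)$ severs both top segments. Every $u$-channel cut severs all four segments. With $\mathcal A(s)=A(s,0)$, the optical theorem defines, for $s>4m^2$,
\begin{equation}
s\,\sigma_t^{+-}(s)={\rm Im}\,\mathcal A(s+i0),\qquad
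s\,\sigma_t^{++}(s)={\rm Im}\,\mathcal A(-s-i0).
\end{equation}
Here $\sigma_t^{+-}$ is the non-singlet cross section for $\phi^+\phi^-\to t\bar tX$. The quantity $\sigma_t^{++}$ is an identical-quark interference term in $\phi^+\phi^+\to tt\bar b\bar bX$. It needs a gluon exchange on each side of the cut and arises only from non-planar graphs. Our observable is
\begin{equation}
I_t=\int\frac{ds}{s}\,\big[\sigma_t^{+-}(s)-\sigma_t^{++}(s)\big].
\label{defI}
\end{equation}
We define $I_b$ in the same way from the function $s\mapsto A(0,s)$, whose right-hand cuts sever both $b$ segments.

Through $\mathcal O(\alpha_s)$, $I_t$ is the moment of the complete cross section for $\phi^+\phi^-\to t\bar t(g)$. From $\mathcal O(\alpha_s^2)$ it differs from the moment of the top-inclusive cross section in three ways:
\begin{itemize}
\item it omits graphs with a second loop containing top quarks;
\item it subtracts $\sigma_t^{++}$;
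\item it leaves to $I_b$ the non-planar $t\bar tb\bar b$ cuts of $A(0,s)$.
\end{itemize}
All three differences are suppressed by powers of $1/N_c$ at fixed $\alpha_sN_c$. Thus $I_t$ contains the whole leading-colour result at every order.

\subsection{The dispersion relation}

At $t=0$ the Feynman-parameter denominator of each graph is linear in $s$ with real coefficients. So $\mathcal A$ is analytic off the real axis, and by the previous subsection its cuts lie at $|s|\ge4m^2$.

At large $|s|$ we use the standard Regge power counting of perturbation theory. The exchange of $t$-channel lines of spins $J_i$ gives $s^{1+\sum_i(J_i-1)}$ times logarithms. Every $t$-channel cut of $A$ crosses two quark segments, and additional gluons do not change the exponent. Hence $\mathcal A$ grows only logarithmically at each order \cite{Regge}. The same holds for $A(0,s)$. All we need is growth slower than $s$.

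Cauchy's theorem for $\mathcal A(s)/s^2$ then has no contribution from infinity. The left-hand cut enters with a minus sign, because ${\rm Im}\,\mathcal A(-s+i0)=-{\rm Im}\,\mathcal A(-s-i0)$. We obtain
\begin{equation}
I_t=\pi\,\frac{\partial A(s,0)}{\partial s}\bigg|_{s=0},\qquad
I_b=\pi\,\frac{\partial A(0,t)}{\partial t}\bigg|_{t=0}.
\label{disp}
\end{equation}
The integral (\ref{defI}) is understood as a contour integral around the cuts. This defines it in the presence of Coulomb singularities at threshold, and includes the toponium contribution, which starts at $\mathcal O(\alpha_s^3)$ \cite{BRF}.

\subsection{The low-energy expansion}

The function $A$ has a massless $b\bar b$ threshold at $t=0$. We must show that it does not affect (\ref{disp}).

Apply the large-mass expansion \cite{Smirnov}. A hard subgraph contains all top propagators, and there are only two top segments. The hard subgraph therefore has either one or two connected components. All external legs attach to it.

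If there is one component, any remaining massless loop is scaleless. The only surviving term is the Taylor expansion of the whole graph, which is polynomial in the momenta.

If there are two components, each becomes a local operator containing $\bar b_L$ and $b_L$. What remains is a massless two-point function of these operators at momentum $q=k_1+k_4$. Let $D\ge6$ be the sum of their dimensions, counted in quark and gluon fields. A tensor structure with $j$ factors of $q^\mu$ is accompanied by $(q^2)^{(D-4-j)/2}$ and logarithms. Since $q^2=t$ and $q\cdot k_i=\pm t/2$, the contribution is a polynomial in $s$ and $t$ multiplied by
\[
t^{(D-4+j)/2}\ln^n(-t).
\]
It vanishes at $t=0$. Moreover, chirality requires each effective vertex to contain $\bar b_L\gamma^\mu b_L$ with at least one derivative, or a term of higher dimension. Each vertex therefore carries at least $1/m^2$, and the contribution is at least of fourth order in the momenta.

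It follows that
\begin{equation}
A(s,t)={\rm const}+c_s\,s+c_t\,t+\mathcal O\big(p^4\ln^n p\big),\qquad
I_t=\pi c_s,\qquad I_b=\pi c_t .
\end{equation}
The constants $c_s$ and $c_t$ are infrared finite and are determined by the local two-derivative effective action.

\subsection{The two-derivative action and the sum rules}

In the theory with copies, write the Yukawa interaction as $-\bar q_LMt_R+{\rm h.c.}$ Here $q_L=(t_L,b_L)$ and $M$ is a $(k+l)\times k$ matrix. The non-singlet graphs are generated by the fermionic $\Tr\ln$, averaged over the gluon field with $n_l$ massless sea quarks. This functional is invariant under constant rotations $M\to UMV^\dagger$, with $U\in SU(k+l)$ and $V\in SU(k)$.

Its two-derivative part is a quadratic form in $\partial_\mu M$ with coefficients that depend on $M$. By the symmetry, it suffices to know this form at $M=\binom{\mathcal D}{0}$, where $\mathcal D$ is a positive hermitian $k\times k$ matrix. At such a point write $\partial M=\binom{S+iP}{B}$, with $S$ and $P$ hermitian. Parity and $b$-number conservation forbid mixed terms, so
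\begin{equation}
\mathcal L_2=Z_S\,\Tr S^2+Z_P\,\Tr P^2+\Tr\big[Z_+(\mathcal D^2)\,B^\dagger B\big].
\label{metric}
\end{equation}
The first two terms are written for $\mathcal D=m\mathbf 1$, which is all we shall need. The last term holds for any $\mathcal D$. Indeed, for diagonal $\mathcal D$ each column of $B$ couples to a single top flavour.

The coefficients are slopes of two-point functions at $q^2=0$. For $j=\bar tt$ and $j=\bar t\,i\gamma_5t$, the non-singlet correlator $i\int d^4x\,e^{iqx}\langle Tj(x)j(0)\rangle$ has slope $2Z_S$ and $2Z_P$ respectively. The correlator of $\bar b_Lt_R$ with its conjugate has slope $Z_+$. We write $\dot Z_+=m^2\partial Z_+/\partial m^2$, taken at fixed $\mu$ and $\alpha_s(\mu)$.

Now set $M=\binom{m\mathbf 1}{\pi}$. Then $M=E\mathcal D$, where $\mathcal D^2=m^2+\pi^\dagger\pi$ and $E^\dagger E=1$. At any given point, complete $E$ to a constant special unitary matrix and rotate $M$ into the form used in (\ref{metric}). This gives
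\begin{align}
S+iP&=E^\dagger\partial M=\frac{\pi^\dagger\partial\pi}{m}+\mathcal O(\pi^4),\\
B^\dagger B&=\partial M^\dagger(1-EE^\dagger)\partial M
=\partial\pi^\dagger\partial\pi-\frac{\partial\pi^\dagger\pi\,\pi^\dagger\partial\pi}{m^2}+\mathcal O(\pi^6).
\end{align}
Since $S$ and $P$ are already quadratic in $\pi$, their coefficients may be evaluated at $\mathcal D=m\mathbf1$. In the last term of (\ref{metric}) we use $Z_+(\mathcal D^2)=Z_++\dot Z_+\pi^\dagger\pi/m^2+\dots$. The quartic part of $\mathcal L_2$ is then
\begin{align}
m^2\mathcal L_2^{(4)}={}&\dot Z_+\,\Tr[\pi^\dagger\pi\,\partial\pi^\dagger\partial\pi]
+\Big(\frac{Z_S+Z_P}{2}-Z_+\Big)\Tr[\partial\pi^\dagger\pi\,\pi^\dagger\partial\pi]\nonumber\\
&+\frac{Z_S-Z_P}{4}\,\Tr[\pi^\dagger\partial\pi\,\pi^\dagger\partial\pi+{\rm h.c.}] .
\end{align}
The three traces contribute to the coefficient of $\Tr(\pi_1^\dagger\pi_2\pi_3^\dagger\pi_4)$ the factors
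\[
-k_1\!\cdot k_2-k_3\!\cdot k_4=-s,\qquad
-k_1\!\cdot k_4-k_2\!\cdot k_3=-t,\qquad
-2k_1\!\cdot k_3-2k_2\!\cdot k_4=-2u .
\]
We eliminate $u=-s-t$ and restore $y^4$ for the four external legs:
\begin{equation}
c_s\,s+c_t\,t=\frac{y^4}{m^2}\left\{s\Big[-\dot Z_+-\frac{Z_P-Z_S}{2}\Big]+t\,\big[Z_+-Z_P\big]\right\}.
\end{equation}
Together with (\ref{disp}), this gives our main result, valid to all orders in $\alpha_s$:
\begin{equation}
\boxed{\;I_t=\frac{\pi y^4}{m^2}\Big[-\dot Z_+-\frac{Z_P-Z_S}{2}\Big],\qquad
I_b=\frac{\pi y^4}{m^2}\big[Z_+-Z_P\big].\;}
\label{main}
\end{equation}

These combinations have a familiar meaning. The heavy-top corrections to the $\rho$ parameter and to the $HWW$ coupling in the $G_F$ scheme are \cite{gaugeless,KS}
\[
\Delta\rho=y^2(Z_+-Z_P),\qquad
\delta_{WWH}=y^2\Big[\frac{Z_+-Z_S}{2}+\dot Z_+\Big].
\]
In terms of their non-singlet parts,
\begin{equation}
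I_t=\frac{\pi}{v^2}\,(\Delta\rho-2\delta_{WWH}),\qquad
I_b=\frac{2\pi}{v^2}\,\Delta\rho .
\label{rho}
\end{equation}
The sum $I_t+I_b=\pi(3\Delta\rho-2\delta_{WWH})/v^2$ is a flavour-blind sum rule of the type given in \cite{FRU}, with custodial breaking included. Equation (\ref{rho}) says how it is shared between the two final states.

\subsection{Checks on the calculation}

Write $Z_X=N_c\,z_X/(16\pi^2)$ and $L=\ln(\mu^2/m^2)$.

\medskip\noindent\textbf{i)} The three $Z_X$ have the same mass-independent ultraviolet counterterm. It cancels in both brackets of (\ref{main}), as it must for a cross section.

\medskip\noindent\textbf{ii)} At one loop,
\[
z_+=L+\tfrac12,\qquad z_P=L,\qquad z_S=L-\tfrac23 .
\]
The two brackets are $\frac23$ and $\frac12$ in units of $N_c/16\pi^2$. This reproduces the direct phase-space integrals (\ref{I0}) and (\ref{Ib0}) separately. A third check of this kind appears in Section 6.1.

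\medskip\noindent\textbf{iii)} Below we obtain $\dot Z_+$ from the renormalisation group. Through three loops the result agrees with the non-singlet part of $\delta_{WWH}-\delta_u=y^2\dot Z_+$, which Kniehl and Steinhauser \cite{KS} obtained from bare self-energies.

\section{QCD corrections through four loops: results}

\subsection{Input}

From here on $m=m(\mu)$ is the $\overline{\rm MS}$ mass, $a=\alpha_s(\mu)/\pi$, and $n_l=5$. The differences $z_P-z_S$ and $z_+-z_P$ are known through four loops. The derivative $w\equiv-\dot z_+=\partial z_+/\partial L$ can be obtained to that order from lower-order data, as follows.

The product $m^2z_+$ renormalises additively:
\[
\frac{d(m^2z_+)}{d\ln\mu^2}=m^2\gamma(a),\qquad
\frac{d\ln m}{d\ln\mu^2}=-\gamma_m,\qquad
\frac{da}{d\ln\mu^2}=-\beta_0a^2-\beta_1a^3-\dots
\]
Since $dL/d\ln\mu^2=1+2\gamma_m$,
\begin{equation}
w=\frac{\gamma+2\gamma_m\,z_++(\beta_0a^2+\beta_1a^3+\dots)\,\partial_az_+}{1+2\gamma_m}.
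\label{rg}
\end{equation}
To reach $\mathcal O(a^3)$ we therefore need $\gamma$ at four loops, but $z_+$ only at three. Table~\ref{tab} lists the coefficients at $\mu=m$. Their sources are given in the appendix.

\begin{table}[h]
\centering
\begin{tabular}{|c|r|r|r|r|}\hline
 & $a^0$ & $a^1$ & $a^2$ & $a^3$\\\hline
$z_+$ & $1/2$ & $-0.013289$ & $0.268508$ & not needed\\
$z_P-z_S$ & $2/3$ & $10/9$ & $-2.488506$ & $-4.621842$\\
$z_+-z_P$ & $1/2$ & $-0.096623$ & $-0.033763$ & $-0.480$\\
$\gamma$ & $1$ & $5/3$ & $4.051749$ & $6.039087$\\
$\gamma_m$ & $0$ & $1$ & $3.513889$ & $7.419863$\\\hline
\end{tabular}
\caption{\emph{Non-singlet coefficients for $n_l=5$ at $\mu=m$. In addition, $\beta_0=23/12$ and $\beta_1=29/12$.}}
\label{tab}
\end{table}

The numerator of (\ref{rg}) is $1+\frac83a+7.51359\,a^2+14.89973\,a^3$. The denominator is $1+2a+7.02778\,a^2+14.83973\,a^3$. Hence
\begin{equation}
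w=1+\tfrac23\,a-0.84752\,a^2-2.9301\,a^3 .
\label{w}
\end{equation}

\subsection{The moments}

Equation (\ref{main}) reads $I_t=\frac32I_0\,[w-(z_P-z_S)/2]$ and $I_b=\frac32I_0\,(z_+-z_P)$. At $\mu=m$ we find
\begin{align}
I_t&=\frac{G_F^2m^2}{\pi}\Big[1+\frac a6+0.5951\,a^2-0.929\,a^3+\mathcal O(a^4)\Big],\label{It}\\
I_b&=\frac{3G_F^2m^2}{4\pi}\Big[1-0.1932\,a-0.0675\,a^2-0.960\,a^3+\mathcal O(a^4)\Big].
\end{align}
For general $n_l$, the $a^2$ coefficient in (\ref{It}) is
\[
\frac{1589}{144}-\frac{19}{4}\zeta_2-\frac{53}{96}\zeta_3+n_l\Big(\frac{\zeta_2}{6}-\frac23\Big).
\]

Take $m(m)=163$~GeV and $\alpha_s(m)=0.1086$. Then $I_0=448.0$~pb, and the successive corrections in (\ref{It}) are $+0.576\%$, $+0.071\%$ and $-0.004\%$. They give
\begin{equation}
I_t=450.9~{\rm pb},\qquad I_b=333.7~{\rm pb}.
\end{equation}

The earlier calculations use the pole mass $M$. Converting with (\ref{pole}),
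\begin{equation}
I_t=\frac{G_F^2M^2}{\pi}\Big[1-\frac52\,a-10.78\,a^2+\mathcal O(a^3)\Big].
\label{Ipole}
\end{equation}
The first two corrections are now $-8.6\%$ and $-1.3\%$. The sizeable negative QCD correction to the integrated rate is thus almost entirely due to the choice of the pole mass. With the running mass, the total correction through $\mathcal O(\alpha_s^3)$ is $0.64\%$.

\subsection{Terms that are not included}

\emph{Power corrections.} These are the largest omission. With the inputs of \cite{BB} and $\eta=0$, Eq.~(\ref{born}) gives $160$, $189$, $157$ and $108$~pb at $\sqrt s=400$, $500$, $700$ and $1000$~GeV. The exact Born values in \cite{BB}, for $M_H=200$~GeV and with their cuts, are $144$, $196$, $169$ and $115$~pb. In practice our higher orders should therefore supplement the one-loop result with full mass dependence.

\emph{Graphs with two heavy loops.} Their size can be gauged in the flavour-blind combination $3\Delta\rho-2\delta_{WWH}$, which is completely known at three loops \cite{KS}. Relative to lowest order, its $a^2$ coefficient is $-2.07$, of which $+0.31$ is non-singlet. The remainder is a $-0.3\%$ effect. We have not determined how it is divided among the final states.

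One process in this class behaves differently at high energy. In $\phi^+\phi^-\to(t\bar b)(b\bar t)$ each boson dissociates and a gluon is exchanged. Its $\mathcal O(\alpha_s^2)$ cross section tends to a constant, which is the same for like-sign bosons. It gives a $\ln^2s$ term in $e^+e^-\to\nu\bar\nu t\bar tb\bar b$ and has to be treated as a separate reaction.

\section{Results at the $e^+e^-$ level}

By Section 3.2, the non-singlet cross sections fall like $1/\hat s$ up to logarithms, so (\ref{slope}) applies. From $\mathcal O(\alpha_s^2)$ we subtract the like-sign term, folded with the same luminosity. For $e^+e^-$ or $\mu^+\mu^-$ collisions,
\begin{equation}
\boxed{\;\lim_{s\to\infty}\frac{d\sigma_{ee}}{d\ln s}
=\frac{G_F^4M_W^4m^2}{8\pi^5}\Big[1+\frac a6+0.5951\,a^2-0.929\,a^3+\mathcal O(a^4)\Big].\;}
\label{final}
\end{equation}
For $M_W=80.37$~GeV this is $3.28$~fb. The limit is approached with corrections of order $m^2/s$ times logarithms.

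The cross section itself follows from (\ref{evba}), up to the same power corrections:
\begin{equation}
\sigma_{ee}=C\,I_t\Big[\ln\frac{s}{s_0}-2\Big].
\end{equation}
Here $\ln s_0$ is the mean of $\ln\hat s$ under the weight in (\ref{defI}). At tree level we can use
\[
\int_0^1\beta(1-\beta^2)^N(\ell-\beta)\,d\beta=\frac{N+2}{(N+1)(2N+3)}\int_0^1(1-\beta^2)^N\,d\beta .
\]
Differentiating at $N=0$ gives $s_0=e^{19/6}m^2$.

The sum rule does not determine the corrections to $s_0$. The $K$ factor of the total cross section therefore tends to the bracket in (\ref{final}), or in (\ref{Ipole}) for the pole mass, only like $1/\ln s$. At first order the pole-mass limit is $1-5\alpha_s/2\pi$. This is a reduction of $7$ to $9\%$ for $\alpha_s$ evaluated between $1$~TeV and the top mass. It is in line with the trend found in \cite{GZ,BB}, where the correction decreases with energy and reaches about $-5\%$ at 3~TeV. Because of the cuts and finite boson masses used there, this comparison is only qualitative.

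\section{An anomalous Yukawa coupling and closed-loop electroweak corrections}

Both effects depend on the vertex between the Higgs field and two Goldstone bosons. To find it, set $k=l=1$ and replace $m$ by $m+h$ in $M$. Then
\[
S=\partial h+\frac{\partial(\pi^\dagger\pi)}{2m}+\dots,\qquad
B=\partial\pi-\frac{\pi\,\partial h}{m}+\dots,
\]
and $Z_+$ is shifted by $2\dot Z_+h/m$. On shell, $|\partial\pi|^2=\frac12\Box(\pi^\dagger\pi)$. After an integration by parts, the term of (\ref{metric}) linear in $h$ becomes
\begin{equation}
\mathcal L_{h\pi\pi}=-\frac{\Delta}{m}\,h\,\Box(\pi^\dagger\pi),\qquad
\Delta=Z_S-Z_+-\dot Z_+ .
\label{vertex}
\end{equation}
From Table~\ref{tab} and (\ref{w}),
\begin{equation}
\Delta=-\frac{N_c}{96\pi^2}\big(1+2.087\,a-10.05\,a^2-13.0\,a^3\big).
\end{equation}

\subsection{Anomalous top Yukawa coupling}

Rescale the $Ht\bar t$ coupling by $1+\delta\kappa$. In the Goldstone description this adds the contact interaction
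\[
-\delta\kappa\,\frac{m}{v^2}\,\bar tt\,\phi^+\phi^-=-\delta\kappa\,\frac{\pi^\dagger\pi}{2m}\,\bar tt .
\]
It amounts to setting $h=\delta\kappa\,\pi^\dagger\pi/2m$.

The term of $\mathcal A(s)$ linear in $\delta\kappa$ is a three-point function. It depends only on $s$, has only a right-hand cut through top lines, and grows logarithmically. The contact vertex can act on either boson pair, so by (\ref{vertex}) its slope at $s=0$ is $\delta\kappa\,y^4\Delta/m^2$. The interference with the Standard Model therefore shifts the moment by
\begin{equation}
\delta I_t=-\frac{\delta\kappa}{4}\,\frac{G_F^2m^2}{\pi}\,
\big(1+2.087\,a-10.05\,a^2-13.0\,a^3\big).
\end{equation}
As a check, the tree-level cross section is (\ref{born}) with $\eta=\delta\kappa$. Its linear term has moment $I_0\,\delta\kappa\,(\frac16-\frac13)/\frac23=-I_0\,\delta\kappa/4$, in agreement.

QCD raises this coefficient by $6.0\%$, against $0.6\%$ for the Standard Model term. A common $K$ factor would miss the difference. The term in $\delta\kappa^2$ has a divergent moment and is not covered by the sum rule.

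\subsection{Closed top loops}

Now let the scalars propagate between top loops, and keep all orders in $N_cy^2$ at leading order in $1/N_c$. Each loop carries its non-singlet QCD corrections. The tree-level kinetic term adds a common constant to the three $Z_X$. Call the sums $\hat Z_X$. In the $G_F$ scheme $\hat Z_+=v^2/2m^2=1/y^2$, so the external legs give no further correction to (\ref{main}).

What remains is the exchange of a dressed Higgs boson between two vertices (\ref{vertex}). The neutral Goldstone boson does not couple to an on-shell $\phi^+\phi^-$ pair, by CP. Exchange in the $t$ channel is independent of $s$ at $t=0$.

Exchange in the $s$ channel has cuts only through top lines and grows logarithmically at each order. Its pole disappears as $M_H\to0$, because the vertex at zero momentum is proportional to $M_H^2$. The propagator is $i/(2\hat Z_Ss)$ at small $s$, so this exchange adds $-y^4\Delta^2s/(2m^2\hat Z_S)$ to $\mathcal A$. Hence
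\begin{equation}
I_t=\frac{\pi y^4}{m^2}\left[-\dot Z_+-\frac{Z_P-Z_S}{2}
-\frac{y^2\Delta^2}{2\,[1-y^2(Z_+-Z_S)]}\right].
\end{equation}
At lowest order the relative correction is $-\frac1{48}N_cy^2/(16\pi^2)\simeq-3.5\times10^{-4}$. These loops are negligible in the moment once $G_F$ is used as input. The remaining electroweak corrections must still be taken from the one-loop calculation \cite{BB}.

\section{Conclusion}

The high-energy growth of top pair production in $W_LW_L$ fusion is controlled by a low-energy constant. Ordering the forward amplitude in flavour separates top from bottom production, and chiral symmetry reduces both constants to two-point functions. The resulting sum rules (\ref{main}) hold to all orders in $\alpha_s$. They extend the non-singlet QCD correction to the leading term of the collider cross section from $\mathcal O(\alpha_s)$ to $\mathcal O(\alpha_s^3)$, Eq.~(\ref{final}). With the running top mass the series converges rapidly, and its last term is $4\times10^{-5}$.

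The uncertainty on this term now lies in power corrections, singlet graphs and bosonic electroweak loops. The constant under the logarithm and the distributions still require a direct calculation beyond one loop. So does $Z_LZ_L$ fusion, whose forward amplitude is even under crossing, so that the two cuts cancel in the analogue of (\ref{disp}).

\appendix
\section{Two-point data}

All entries refer to $\mu=m$, with $C_F=4/3$ and $C_A=3$. The non-singlet part of a published result is obtained by dropping the terms with a second top loop and replacing $n_f$ by $n_l$. In the three-loop formulae of \cite{KS,PRV}, this means keeping the colour structures $C_F^2$, $C_FC_A$ and $C_Fn_f$. In the four-loop formulae it means setting $n_h=0$. The constants are $B_4=-1.762800$, $D_3=-3.027009$ and $S_2=0.2604341$.

\paragraph{Scalar and charged correlators.}
Equations (11) and (12) of \cite{KS} give $\Pi'_{HH}(0)\propto z_S$ and $\delta_u=y^2(Z_+-Z_S)/2$. From them,
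\begin{align}
z_S={}&-\tfrac23-\tfrac{37}{36}a+\frac{C_Fa^2}{32}\Big[
C_F\big(24B_4-108\zeta_4+106\zeta_3+\tfrac{331}{12}\big)\nonumber\\
&+C_A\big(-12B_4+54\zeta_4-\tfrac{55}{3}\zeta_3-7\big)-n_l\big(\tfrac{32}{3}\zeta_3+3\big)\Big],\\
z_+-z_S={}&\tfrac76+\big(\tfrac{19}{9}-\tfrac23\zeta_2\big)a+\frac{C_Fa^2}{16}\Big[
n_l\big(-\tfrac83\zeta_3+\tfrac{14}{3}\zeta_2-\tfrac{55}{12}\big)\nonumber\\
&+C_F\big(4B_4+2D_3-\tfrac{1053}{2}S_2+2\zeta_4+\tfrac{599}{3}\zeta_3-\tfrac{259}{9}\zeta_2-\tfrac{3043}{72}\big)\nonumber\\
&+C_A\big(-2B_4-D_3+\tfrac{1053}{4}S_2+15\zeta_4-\tfrac{509}{6}\zeta_3-\tfrac{73}{3}\zeta_2+\tfrac{953}{24}\big)\Big].
\end{align}
For $n_l=5$ the two $a^2$ coefficients are $2.790778$ and $-2.522271$. The sum of the two series is the first row of Table~\ref{tab}.

\paragraph{The $\rho$ parameter.}
With the pole mass, $\Delta\rho$ is proportional to $1-2.859912\,a-14.594028\,a^2$ \cite{rho3}. In the colour decomposition of Eq.~(18) of \cite{PRV}, the $C_F$ term contributes $-5.895378$ and the $n_f$ term contributes $1.786213\,n_f$. The non-singlet $a^2$ coefficient for $n_l=5$ is therefore $-10.484862$. The non-singlet mass relation, from Eq.~(3) of \cite{KS}, is
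\begin{equation}
M^2=m^2(m)\big[1+\tfrac83a+18.043768\,a^2\big].
\label{pole}
\end{equation}
Multiplying the two series gives $2(z_+-z_P)=1-0.193245\,a-0.067526\,a^2$. The $\overline{\rm MS}$ coefficient of $a^3$ is \cite{rho4}
\begin{align*}
&1.5211\,C_F^3+1.2363\,C_F^2C_A+0.7438\,C_FC_A^2\\
&\quad-(2.3132\,C_F^2+1.3705\,C_FC_A)\,Tn_l+0.4681\,C_FT^2n_l^2=-0.960,
\end{align*}
with $T=1/2$. This coefficient is not needed for (\ref{It}).

\paragraph{Pseudoscalar minus scalar.}
Through three loops, the difference of the preceding results is
\begin{equation}
z_P-z_S=\tfrac23+\tfrac{10}{9}a+\big(-\tfrac{619}{216}-\tfrac{19}{72}\zeta_3+\tfrac5{36}n_l\big)a^2 .
\end{equation}
The constants $S_2$ and $D_3$ of the charged correlator cancel, as they should. At four loops, $z_S=\overline C_0^{\,s}/2$ and $z_P=\overline C_0^{\,p}/2$ in the notation of Sturm. His Eqs.~(55) and (57) \cite{Sturm} give
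\begin{align}
\overline C_0^{(3),s}&=-82.24477459+22.86448444\,n_l-1.047986065\,n_l^2,\\
\overline C_0^{(3),p}&=-25.62696915+6.938402913\,n_l-0.4972293123\,n_l^2 .
\end{align}
For $n_l=5$, half their difference is $-4.621842$.

\paragraph{Anomalous dimensions.}
In the notation of Eq.~(16) of \cite{Chet}, $\gamma=-\gamma_q^{SS}/(2N_c)$. Explicitly,
\begin{align}
\gamma={}&1+\tfrac53a+\big(\tfrac{455}{72}-\tfrac12\zeta_3-\tfrac13n_l\big)a^2
+\Big[\tfrac{157697}{5184}-\tfrac{1645}{216}\zeta_3+\tfrac{15}{8}\zeta_4+\tfrac{65}{12}\zeta_5\nonumber\\
&-n_l\big(\tfrac{14131}{7776}+\tfrac{13}{9}\zeta_3+\tfrac{11}{12}\zeta_4\big)
-n_l^2\big(\tfrac{1625}{11664}-\tfrac19\zeta_3\big)\Big]a^3 .
\end{align}
The coefficients of $\gamma_m$ and of the $\beta$ function are listed in the same reference. Inserted into (\ref{rg}), they give for the $a^2$ coefficient of $w$
\[
\tfrac{853}{144}-\tfrac{19}{6}\zeta_2-\tfrac12\zeta_3+n_l\big(\tfrac19\zeta_2-\tfrac38\big).
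\]
The same value follows from the difference of Eqs.~(12) and (22) of \cite{KS}. This is check iii) of Section 3.5.

\end{document}
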